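\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\reals}{{\bf R}}
\newcommand{\complexes}{{\bf C}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\wiener}{{\cal I}}
\providecommand{\qed}{\vrule height 6pt depth 0pt width 3pt}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep
{\it #1. }]}{\hfill\qed\goodbreak\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}\item[\hskip\labelsep
{\it #1. }]}{\goodbreak\end{trivlist}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title{The Green function for planar elliptic systems with an arbitrary Dirichlet set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Green function of an elliptic system with bounded measurable
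coefficients in a planar Lipschitz domain. The Dirichlet condition is imposed
on an arbitrary closed set $D$ of positive capacity and the Neumann condition
on the rest of the boundary. Let $\theta$ be the largest angle through which
the coefficient matrix turns a vector. If $\theta\le\pi/4$, the usual
logarithmic bound holds for every $D$. If $\theta>\pi/4$, it holds up to a
factor $|\log\dist(\cdot,D)|^{\sin^2(\theta-\pi/4)}$ in each variable, and this
exponent is attained. Wiener's condition makes the Green function vanish at a
point of $D$ when $\theta<\pi/4$, but need not do so when $\theta\ge\pi/4$. We
also show that H\"older decay at $D$ is equivalent to a capacity density
condition.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\reals^2$ be a bounded Lipschitz domain, let $D$ be a closed
subset of $\bar\Omega$, and put $N=\partial\Omega\setminus D$. Let
$L=-{\rm div}\,a\nabla$ be an elliptic system whose coefficients are bounded and
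measurable. This paper concerns the Green function $G$ of the problem
\begin{equation}\label{MP}
\left\{\begin{array}{ll}
Lu=f\qquad&\mbox{in }\Omega\setminus D\\
u=0&\mbox{on }D\\
\frac{\partial u}{\partial\nu}=f_N&\mbox{on }N.
\end{array}\right.
\end{equation}
When $D\subset\partial\Omega$ this is the mixed problem. Since $D$ may meet
$\Omega$, it also includes the Dirichlet problem in any bounded open subset of
the plane. Write $d$ for the diameter of $\Omega$, $\delta(x)=\dist(x,D)$, and
$\ell(r)=1+\log(d/r)$. Taylor, Kim, and Brown \cite{TKB} proved that
\begin{equation}\label{Log}
|G(x,y)|\le C\,\ell(|x-y|),
\end{equation}
together with a $BMO$ bound and H\"older estimates, when
$D\subset\partial\Omega$ satisfies a corkscrew condition. For a single real
equation, (\ref{Log}) requires nothing of $D$ except positive capacity. It is
natural to ask whether the same is true for systems.

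The answer depends on the largest angle $\theta$ between a vector $\xi$ and its
image $a\xi$. Put
\begin{equation}\label{Beta}
\beta(\theta)=\left\{\begin{array}{ll}
0,&0<\theta\le\pi/4\\
\sin^2(\theta-\pi/4),\qquad&\pi/4\le\theta<\pi/2.
\end{array}\right.
\end{equation}
For every $D$ of positive capacity, and with $\beta=\beta(\theta)$, we prove
that
\begin{equation}\label{Main}
|G(x,y)|\le C\,\ell(|x-y|)
\left(1+\frac{\ell(\delta(x))}{\ell(|x-y|)}\right)^{\beta}
\left(1+\frac{\ell(\delta(y))}{\ell(|x-y|)}\right)^{\beta}.
\end{equation}
For each $\theta>\pi/4$ we construct a self-adjoint system in a half-disk whose
Green function, with one variable fixed, grows at the rate $\ell(\delta)^\beta$
along a sequence that tends to a point of $D$. Thus (\ref{Log}) holds for all
$D$ and all systems of angle at most $\theta$ if and only if $\theta\le\pi/4$.
For symmetric coefficients with eigenvalues in $[\lambda,\Lambda]$, the
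threshold is $\Lambda/\lambda=3+2\sqrt2$. The same angle governs continuity. If
$\theta<\pi/4$, then $G$ tends to zero at each point of $D$ that passes
Wiener's test. If $\theta=\pi/4$, it may fail to do so. Finally, for every
operator covered by \cite{TKB}, we show that the corkscrew condition there can
be replaced by a capacity density condition, and that this condition is
necessary for the H\"older decay of $G$ at $D$.

We recall the earlier work that is closest to ours. For real equations, the
basic estimates and the invariance of Wiener's test are due to Littman,
Stampacchia, and Weinberger \cite{LSW}; see also Gr\"uter and Widman \cite{GW}.
For the Dirichlet problem for planar systems, Dolzmann and M\"uller \cite{DM}
obtain (\ref{Log}) under a regularity assumption on the domain. Dong and Kim
\cite{DK} construct $G$ in any domain of finite area or finite width, and in
this generality their logarithmic bound depends on the distance to the
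boundary. Cho, Dong, and Kim \cite{CDK} obtain global bounds by assuming that
solutions are locally bounded up to the boundary. For the mixed problem, the
results of \cite{TKB} were extended to the Stokes system by Ott, Kim, and Brown
\cite{OKB} and by Choi and Yang \cite{CY}. In Lipschitz domains these papers
ask that $D$ be Ahlfors regular. B\"ohnlein, Ciani, and Egert \cite{BCE} prove
Gaussian and H\"older estimates for complex equations in the plane when $D$ is
Ahlfors regular. They work with a capacity density condition for real
equations and their small perturbations, and suggest that it is close to
optimal. Its role in the H\"older decay of solutions of real equations is well
understood; see Ancona \cite{An} and Cao, Hidalgo-Palencia, Martell,
Prisuelos-Arribas, and Zhao \cite{CHMPZ}. Maz'ya \cite{MW} surveys Wiener's
test for the Zaremba problem and for operators with constant coefficients. We
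know of no earlier result that decides (\ref{Log}) for systems when $D$ is
thin.

The following picture explains the exponent, although the proofs do not rely on
it. Use the variable $t=-\log|y-x|$. Where $D$ is thin, a solution is almost
constant on circles about $x$, and $D$ acts as a potential, as in the work of
Cioranescu and Murat \cite{CM}. The system then resembles a ladder network in
which the voltage $U(t)$ and the current $V(t)$ obey two separate laws: $-U'$
lies within the angle $\theta$ of $V$, and $-V'$ lies within the angle $\theta$
of $U$. These laws allow $|U|$ to grow like $t^{\beta(\theta)}$ and no faster.
Our main task is to recover both laws from the equation, with summable errors.

Several of our tools are borrowed. We use the hole-filling argument of Widman
\cite{Wi}, both in the domain and in the range of a solution, and Maz'ya's
capacitary Poincar\'e inequality \cite{MS}. Testing with nonlinear functions of
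the solution under an angle condition is familiar from the work of Cialdea and
Maz'ya \cite{CiM} and of Carbonaro and Dragi\v cevi\'c \cite{CD}. The
construction of $G$ by duality follows \cite{TKB}. In the examples we choose
the solution and its flux first and fit the coefficients afterwards, in the
manner of De Giorgi \cite{DG} and of John, Mal\'y, and Star\'a \cite{JMS}.
Sharp bounds on the ellipticity ratio for interior regularity in higher
dimensions are studied by Koshelev \cite{Ko}.

Section \ref{Prelim} contains the definitions and section \ref{Estimates} the
local estimates. The bound (\ref{Main}) and the decay at Wiener regular points
are in Theorem \ref{GreenTheorem}. The capacity density condition is the
subject of Theorem \ref{FatTheorem}, and the examples are in Theorem
\ref{ExampleTheorem}. For coercive operators that are not pointwise elliptic,
such as the Lam\'e system, we obtain (\ref{Main}) with some $\beta<1/2$, but we
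do not determine the best exponent.

\section{Capacity and the weak form of the problem}\label{Prelim}

We write $B_r(x)$ for the open disk, $\Omega_r(x)=\Omega\cap B_r(x)$, and
$\bar u_{x,r}$ for the mean of $u$ over $\Omega_r(x)$. Centers lie in
$\bar\Omega$ and radii are at most a fixed multiple of $d$, so that
$|\Omega_r(x)|\ge cr^2$. Functions take values in $\reals^m$, gradients are
$m\times2$ matrices, and a dot denotes the Euclidean inner product. An
unlabelled norm is that of $L^2(\Omega)$, and $X\approx Y$ means that
$cY\le X\le CY$.

The set $D\subset\bar\Omega$ is closed and has positive logarithmic capacity.
We let $W_D$ be the closure in $W^{1,2}(\Omega)$ of the smooth functions on
$\reals^2$ that vanish near $D$. If $\Omega$ is a disk containing the closure
of an open set $O$ and $D=\bar\Omega\setminus O$, then $W_D=W^{1,2}_0(O)$.

Let $\kappa(x,r)$ be the infimum of $\int|\nabla\varphi|^2$ over all real
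$\varphi\in C_0^\infty(B_{2r}(x))$ that equal one near $D\cap\bar B_r(x)$.
Multiplying by a cutoff function shows that
\begin{equation}\label{CapComp}
\kappa(y,s)\le C\kappa(x,r)\le C\qquad\mbox{if }B_s(y)\subset B_r(x),\ s\approx r.
\end{equation}
The {\em Wiener integral} is
\[
\wiener(x,r)=\int_0^r\kappa(x,s)\,\frac{ds}s .
\]
We say that $D$ satisfies the {\em capacity density condition} if
\begin{equation}\label{CDC}
\kappa(z,r)\ge c>0,\qquad z\in D,\ 0<r\le d.
\end{equation}
A subset of $\partial\Omega$ with the corkscrew property of \cite{TKB}, or an
Ahlfors regular subset, has length at least $cr$ in each disk $B_r(z)$ centered
on it. Its closure therefore satisfies (\ref{CDC}). So do self-similar Cantor
sets of arbitrarily small dimension.

We use two standard inequalities. There is a number $b\ge4$, depending on
$\Omega$, so that
\begin{align}
\|u-\bar u_{x,r}\|_{L^2(\Omega_r(x))}&\le C\|\nabla u\|_{L^1(\Omega_{br}(x))},
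&&u\in W^{1,1}(\Omega),\label{SP}\\
\kappa(x,r)\,|\bar u_{x,r}|^2&\le C\int_{\Omega_{br}(x)}|\nabla u|^2\,dy,
&&u\in W_D.\label{CP}
\end{align}
Both follow by extending $u$ to $B_{2r}(x)$, by reflection in the boundary when
$r$ is small. The first is then the Sobolev--Poincar\'e inequality. The second
is Maz'ya's inequality \cite{MS}; one tests the capacity with a cutoff function
times $1-u\cdot\bar u_{x,r}/|\bar u_{x,r}|^2$. Taking $r=d$ gives
$\|u\|\le Cd\|\nabla u\|$ on $W_D$, where $C$ depends on the capacity of $D$.
We give $W_D$ the norm $\|\nabla u\|$.

From (\ref{SP}) we have
\begin{equation}\label{Means}
|\bar u_{y,s}-\bar u_{x,r}|\le\frac Cr\|\nabla u\|_{L^1(\Omega_{br}(x))}
\le C\|\nabla u\|\qquad\mbox{if }B_s(y)\subset B_r(x),\ s\approx r.
\end{equation}
For any $s<r$, summing over concentric disks bounds
$|\bar u_{x,s}-\bar u_{x,r}|$ by a multiple of the integral of
$|\nabla u|/\max(|y-x|,s)$ over $\Omega_{br}(x)$. Define
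\[
R(x,r)=1+\sup\{|\bar u_{x,r}|^2:u\in W_D,\ \|\nabla u\|\le1\}.
\]
Then the Cauchy--Schwarz inequality gives, for $s\le r\le d$,
\begin{equation}\label{Res}
R(x,s)\le C\big(R(x,r)+\log(r/s)\big),\qquad R(x,s)\le C\ell(s).
\end{equation}

The coefficient $a(y)$ is a linear map on $m\times2$ matrices, measurable in
$y$, with norm at most $M$. Let $A(u,v)=\int_\Omega a\nabla u\cdot\nabla v\,dy$.
We always assume that
\begin{align}
\|\nabla v\|^2&\le MA(v,v),&&v\in W_D,\label{Coerce}\\
\|\nabla v\|^2&\le M\big(A(v,v)+d^{-2}\|v\|^2\big),&&v\in W^{1,2}(\Omega).
\label{Garding}
\end{align}
The first condition is the coercivity hypothesis of \cite{TKB}. The second
follows from the local ellipticity hypothesis of \cite{TKB} by a partition of
unity. The adjoint $L^*$ has coefficient $a^T$ and satisfies the same
conditions.

Let $0<\theta<\pi/2$. We say that {\em $L$ has angle at most $\theta$} if, for
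almost every $y$ and every $\xi$, we have $a\xi\cdot\xi\ge M^{-1}|\xi|^2$ and
\[
a\xi\cdot\xi\ge\cos\theta\,|a\xi||\xi|,\qquad
a^T\xi\cdot\xi\ge\cos\theta\,|a^T\xi||\xi|.
\]
Every strongly elliptic system has this property for some $\theta$. The last
two inequalities hold if the norm of $sa-I$ is at most $\sin\theta$ for some
$s>0$. For symmetric $a$ with eigenvalues in $[\lambda,\Lambda]$ we may
therefore take $\sin\theta=(\Lambda-\lambda)/(\Lambda+\lambda)$.

A {\em weak solution} of (\ref{MP}) is a function $u\in W_D$ with
\[
A(u,\phi)=\int_\Omega f\cdot\phi\,dy+\int_Nf_N\cdot\phi\,d\sigma,\qquad\phi\in W_D.
\]
By the Lax--Milgram theorem, the equation $A(u,\cdot)=\Lambda$ has a unique
solution for each $\Lambda\in W_D^*$, and $\|\nabla u\|\le M\|\Lambda\|$. We call
$u\in W_D$ a {\em solution in $\Omega_r(x)$} if $A(u,\phi)=0$ for all
$\phi\in W_D$ that vanish outside $B_r(x)$.

In section \ref{Estimates} the constants depend only on $m$, $M$, $\theta$, and
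$\Omega$. In section \ref{Green} they may also depend on a lower bound for the
capacity of $D$, and in section \ref{Fat} on the constant in (\ref{CDC}).

\section{Estimates for solutions near the Dirichlet set}\label{Estimates}

Fix $x\in\bar\Omega$ and $0<r\le d$, and let $r_k=b^{-k}r$. In this section all
disks are centered at $x$. For $u\in W_D$ and $k\ge0$, put
\[
U_k=\bar u_{x,r_{k+1}},\quad
e_k=\int_{\Omega_{r_k}}\frac{|y-x|}{r_k}|\nabla u|^2\,dy,\quad
E_k=\sum_{j\ge k}e_j,\quad N_k=|U_k|+E_k^{1/2}.
\]
Then $E_k\approx\int_{\Omega_{r_k}}|\nabla u|^2$, and $e_k=0$ only if $E_k=0$.
Since $\|\nabla u\|_{L^1(\Omega_{r_k})}\le Cr_ke_k^{1/2}$, the inequality
(\ref{SP}) gives
\begin{equation}\label{Local}
|U_{k+1}-U_k|^2+r_k^{-2}\int_{\Omega_{r_{k+1}}}|u-U_k|^2\,dy
+\int_{\Omega_{r_k}\setminus B_{r_{k+2}}}|\nabla u|^2\,dy\le Ce_k.
\end{equation}
With $\kappa_k=\kappa(x,r_{k+1})$, the inequality (\ref{CP}) reads
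$\kappa_k|U_k|^2\le CE_k$.

Let $\zeta_k$ be a smooth function with values in $[0,1]$ that is one on
$B_{r_{k+2}}$, zero outside $B_{r_{k+1}}$, and satisfies
$|\nabla\zeta_k|\le C/r_k$. Put $\eta_k=\zeta_k^2$ and
$S_k=\Omega_{r_{k+1}}\setminus B_{r_{k+2}}$. We write $F=a\nabla u$ and define
the {\em flux}
\[
V_k=-\int_{S_k}F\,\nabla\eta_k\,dy\in\reals^m.
\]
By (\ref{Local}), $|V_k|\le Ce_k^{1/2}$. For the rest of the section, $u$ is a
solution in $\Omega_r$.

\begin{lemma}\label{FluxLemma}
If $\Psi:\reals^m\to\reals^m$ is a smooth Lipschitz map with $\Psi(0)=0$, then
\begin{equation}\label{Star}
\int_\Omega\eta_kF\cdot\nabla\Psi(u)\,dy=\Psi(U_k)\cdot V_k+O(\|D\Psi\|_\infty e_k).
\end{equation}
Moreover,
\begin{equation}\label{Cacc}
|U_k||V_k|\le CE_k,\qquad E_k\le C_1U_k\cdot V_k+Ce_k.
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta_k\Psi(u)$ lies in $W_D$ and is a valid test function. Hence
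the left side of (\ref{Star}) equals $-\int\Psi(u)\cdot F\nabla\eta_k$. By
(\ref{Local}), replacing $\Psi(u)$ by $\Psi(U_k)$ produces the stated error.
For the first inequality in (\ref{Cacc}), take for $\Psi$ an orthogonal map
that turns $U_k$ into the direction of $V_k$. For the second, apply
(\ref{Garding}) to $v=\zeta_k(u-U_k)$. Together with (\ref{Local}) this gives
\[
\int\eta_k|\nabla u|^2\le M\int\eta_kF\cdot\nabla u+Ce_k\le MU_k\cdot V_k+Ce_k,
\]
and we have $E_k\le C(\int\eta_k|\nabla u|^2+e_k)$.
\end{proof}

We record three consequences. First, (\ref{Cacc}) gives
$E_k\le CN_ke_k^{1/2}$. Thus, when $E_k>0$,
\begin{equation}\label{Step}
e_k^{1/2}\le CN_k\frac{e_k}{E_k},\qquad
N_{k+1}\le N_k\exp\Big(C\frac{e_k}{E_k}\Big).
\end{equation}
Second, since $\kappa_kN_k^2\le CE_k$, we have $e_k\ge c\kappa_kE_k$, or
\begin{equation}\label{CapDecay}
E_{k+1}\le(1-c\kappa_k)E_k.
\end{equation}
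Third, if $r_k\le\delta(x)$, then $\eta_k$ times a constant vector is a test
function. Hence $V_k=0$, and (\ref{Cacc}) gives
\begin{equation}\label{FreeDecay}
E_{k+1}\le(1-c)E_k.
\end{equation}
It follows that $U_k$ converges when $x\notin D$, and we write $u(x)$ for the
limit. If $r\le\delta(x)$, then for some $\gamma>0$
\begin{equation}\label{Holder}
|u(x)-U_k|+E_k^{1/2}\le Cb^{-\gamma k}E_0^{1/2}.
\end{equation}

The key estimate says that the mean of a solution can grow only at the expense
of its energy.

\begin{proposition}\label{Key}
There is an exponent $\beta\in[0,1/2)$, depending on $m$, $M$, and $\Omega$, so
that
\begin{equation}\label{Tradeoff}
N_n^{1-2\beta}E_n^\beta\le CN_0^{1-2\beta}E_0^\beta,\qquad n\ge0.
\end{equation}
If $L$ has angle at most $\theta$, then (\ref{Tradeoff}) holds with
$\beta=\beta(\theta)$. In particular, $N_n\le CN_0$ if $\theta\le\pi/4$.
\end{proposition}

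The first assertion is immediate. Since $e_k/E_k\le\log(E_k/E_{k+1})$, the
estimate (\ref{Step}) shows that $N_kE_k^C$ is non-increasing, and we choose
$\beta$ with $\beta/(1-2\beta)=C$. The second assertion requires two lemmas.
For $V\ne0$, define the convex cone
\[
\Gamma(V)=\{X\in\reals^m:X\cdot V\ge\cos\theta\,|X||V|\}.
\]

\begin{lemma}\label{PhiLemma}
Let $\pi/4\le\theta<\pi/2$, $\theta'=\pi/2-\theta$, and $\beta=\beta(\theta)$.
For vectors with $U\cdot V>0$, let $\phi$ be the angle between them and put
\[
\Phi(U,V)=\big(|U|\cos\max(\phi-\theta',0)\big)^{1-\beta}|V|^\beta.
\]
Then $\Phi\approx|U|^{1-\beta}|V|^\beta$ and
$|U||\nabla_U\log\Phi|+|V||\nabla_V\log\Phi|\le C$. If $X\in\Gamma(V)$ and
$Y\in\Gamma(U)$, then
\[
\Phi(U+X,V)\ge\Phi(U,V),\qquad\Phi(U,V+Y)\ge\Phi(U,V).
\]
\end{lemma}

\begin{proof}
The function $\Phi$ is $C^1$, and the bounds hold because the cosine is at
least $\sin\theta'$. For the monotonicity, it suffices to show that
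$\nabla_U\log\Phi$ lies within the angle $\theta'$ of $V$, and that
$\nabla_V\log\Phi$ is zero or lies within the angle $\theta'$ of $U$. This is
clear if $\phi\le\theta'$, so suppose that $\phi>\theta'$.

In the plane of $U$ and $V$, let $n_U$ be the unit normal to $U$ on the side of
$V$, and let $n_V$ be the unit normal to $V$ on the side of $U$. Then
\begin{align*}
|U|\nabla_U\log\Phi&=(1-\beta)\big(U/|U|+\tan(\phi-\theta')\,n_U\big),\\
|V|\nabla_V\log\Phi&=\beta\,V/|V|+(1-\beta)\tan(\phi-\theta')\,n_V.
\end{align*}
The first vector makes the angle $\theta'$ with $V$. The second is turned from
$V$ toward $U$ through an angle $\psi\le\pi/2$, and we need
$|\psi-\phi|\le\theta'$. We have $\psi\ge\phi-\theta'$ because $\beta<1/2$. The
inequality $\psi\le\phi+\theta'$ is trivial if $\phi+\theta'\ge\pi/2$.
Otherwise it reads $(1-\beta)\tan(\phi-\theta')\le\beta\tan(\phi+\theta')$,
which is equivalent to
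\[
(1-2\beta)\sin2\phi\le\sin2\theta'.
\]
This holds since $1-2\beta=\sin2\theta=\sin2\theta'$.
\end{proof}

We now suppose that $L$ has angle at most $\theta$, and we consider a range of
indices on which
\begin{equation}\label{Range}
|U_k|\ge1\quad\mbox{for }k_0\le k\le n,\qquad E_{k_0}\le\epsilon_0.
\end{equation}
Here $\epsilon_0$ is a small constant, depending only on $m$, $M$, $\theta$,
and $\Omega$. On this range $N_k\le2|U_k|$. Put $\tau_k=E_k^{1/4}$, and call an
index $k\in[k_0,n]$ {\em quiet} if $0<e_k\le\tau_k^2E_k$. By (\ref{Cacc}),
\begin{equation}\label{Quiet}
E_k\approx U_k\cdot V_k\approx|U_k||V_k|\qquad\mbox{if $k$ is quiet.}
\end{equation}
If $k$ is not quiet, then $E_k^{3/2}\le e_k=E_k-E_{k+1}$, and concavity gives
\begin{equation}\label{Loud}
e_k^{1/2}\le4(\tau_k-\tau_{k+1}),\qquad E_k\le2(\tau_k^2-\tau_{k+1}^2).
\end{equation}

Suppose that there is a quiet index, and let $p_0$ be the first. Given $p=p_i$,
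let $p_{i+1}$ be the first quiet index $q$ with $E_q\le(1-\tau_p)E_p$. The
process stops at an index $p_\nu$. If $(p,q)$ is one of the pairs
$(p_i,p_{i+1})$ or the pair $(p_\nu,n)$, we claim that
\begin{equation}\label{Small}
\sum_{p\le k<q}\big(|U_{k+1}-U_k|+e_k^{1/2}\big)\le C_2\tau_p|U_p|.
\end{equation}
Indeed, let $j$ be the last quiet index in $[p,q)$. Then
$E_j>(1-\tau_p)E_p$, so $\sum_{p\le k<j}e_k/E_k\le2\tau_p$. By (\ref{Step}),
$N_k\le CN_p$ for $p\le k\le j$ and
$\sum_{p\le k<j}e_k^{1/2}\le C\tau_p|U_p|$. We also have
$e_j^{1/2}\le\tau_p^3$, and by (\ref{Loud}) the remaining terms $e_k^{1/2}$ sum
to at most $4\tau_p$. Now (\ref{Local}) gives the claim.

The next lemma contains the two laws described in the introduction.

\begin{lemma}\label{BlockLemma}
There is an $\epsilon\in(0,1]$ with the following property. Let
$(p,q)=(p_i,p_{i+1})$ and put
\[
X=U_p-U_q,\qquad Y=V_p-V_q,\qquad\omega=\tau_p^\epsilon(E_p-E_q)/E_p.
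\]
Then there are non-negative multiples $X'$ of $V_q$ and $Y'$ of $U_p$ so that
\begin{equation}\label{Laws}
\begin{array}{ll}
X+X'\in\Gamma(V_q),\qquad&|X'|\le C\omega|U_p|,\\[2pt]
Y+Y'\in\Gamma(U_p),&|Y'|\le C\omega|V_p|.
\end{array}
\end{equation}
In addition,
\begin{equation}\label{FluxSum}
\sum_{p\le k<q,\ k\ {\rm quiet}}|V_k|\le C(|X|+\omega|U_p|).
\end{equation}
The sum of the numbers $\omega$ over all the pairs is at most $C$.
\end{lemma}

\begin{proof}
The last statement holds because
$\omega\le C(E_p^{\epsilon/4}-E_q^{\epsilon/4})$. Write $\tau=\tau_p$ and
$H=E_p-E_q$. Then $H\ge\tau E_p$ and $e_p+e_q\le2\tau H$. Let $\mu$ be the
measure with density $(\eta_p-\eta_q)F\cdot\nabla u$. This density is
comparable to $(\eta_p-\eta_q)|\nabla u|^2$, so (\ref{Local}) shows that the
mass of $\mu$ is at most $C(H+e_q)\le CH$.

We separate the values of $u$ that are near $U_p$ from the others. Let
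$\rho_j=2^j\tau^{1/2}|U_p|$, and let $J$ be the largest integer with
$C_2\tau|U_p|\le\rho_{-J}$ and $\rho_{J+1}\le|U_p|$. Thus
$2^J\approx\tau^{-1/2}$. For $|j|\le J$, put
\[
\mu_j=\mu\{\rho_j<|u-U_p|\le\rho_{j+1}\}.
\]
Let $\varphi_j:\reals^m\to[0,1]$ be smooth, equal to one where
$|\xi-U_p|\le\rho_j$ and to zero where $|\xi-U_p|\ge\rho_{j+1}$, with
$|\nabla\varphi_j|\le C/\rho_j$. Given an $m\times m$ matrix $T$ of norm at
most $2$, let $\Psi(\xi)=\varphi_j(\xi)T(\xi-U_p)$. Then
$\Psi(0)=\Psi(U_p)=0$, and $\Psi(U_q)=-TX$ by (\ref{Small}). We subtract
(\ref{Star}) for $k=q$ from (\ref{Star}) for $k=p$ and obtain
\begin{equation}\label{Series}
\int(\eta_p-\eta_q)\varphi_j(u)F\cdot T\nabla u\,dy=TX\cdot V_q+O(\mu_j+\tau H).
\end{equation}
We do the same with $\Psi(\xi)=T\xi$ and subtract (\ref{Series}) to find
\begin{equation}\label{Shunt}
\int(\eta_p-\eta_q)(1-\varphi_j(u))F\cdot T\nabla u\,dy=TU_p\cdot Y+O(\mu_j+\tau H).
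\end{equation}

With $T=I$, the identity (\ref{Series}) gives
\begin{equation}\label{Inner}
\mu\{|u-U_p|\le\rho_j\}=X\cdot V_q+O(\mu_j+\tau H).
\end{equation}
Let $s_l=\sum_{|j|\le l}\mu_j$. Taking the difference of (\ref{Inner}) for
$j=l+1$ and $j=-l-1$ gives $s_l\le C(s_{l+1}-s_l+\tau H)$ for $0\le l<J$. Thus
$s_l\le\frac C{C+1}(s_{l+1}+\tau H)$. Since $s_J\le CH$, iteration shows that
for some $\epsilon\in(0,1]$
\[
\mu_0+\tau H\le C\tau^\epsilon H=C\omega E_p.
\]

Now take $j=0$ and $T=I-\cos\theta\,Q$ with $Q$ orthogonal. The angle condition
gives $F\cdot T\nabla u\ge0$, so the left sides of (\ref{Series}) and
(\ref{Shunt}) are non-negative. Choosing $Q$ separately in each, we obtain
\[
X\cdot V_q\ge\cos\theta\,|X||V_q|-C\omega E_p,\qquad
U_p\cdot Y\ge\cos\theta\,|U_p||Y|-C\omega E_p.
\]
For $s\ge0$, the vector $X+sV/|V|$ lies in $\Gamma(V)$ as soon as
$s(1-\cos\theta)\ge\cos\theta\,|X|-X\cdot V/|V|$. Hence we may choose $X'$ and
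$Y'$ with
\[
|X'|\le C\min(\omega E_p/|V_q|,|X|),\qquad|Y'|\le C\omega E_p/|U_p|.
\]
By (\ref{Quiet}), $|Y'|\le C\omega|V_p|$. By (\ref{Quiet}) and (\ref{Small}),
$|X'|\le C|U_p|\min(\omega E_p/E_q,\tau)$. If $E_q\ge E_p/2$, the first entry
of the minimum is at most $2\omega$. Otherwise $\tau\le2\omega$. This proves
(\ref{Laws}).

Finally, let $k$ be quiet with $p<k<q$. Then $E_k\approx E_p$ and
$|V_k|\approx|V_p|$. On $S_k$ we have $\eta_p-\eta_q=1$, and
$|u-U_k|\ge\rho_0/2$ wherever $|u-U_p|>\rho_0$. Therefore
\[
|V_k|\le C\mu\big(S_k\cap\{|u-U_p|\le\rho_0\}\big)^{1/2}
+\frac C{r_k\rho_0}\int_{S_k}|u-U_k||\nabla u|\,dy.
\]
The last term is at most $Ce_k/\rho_0\le C\tau^{3/2}|V_k|$ and may be absorbed.
We square, sum over $k$, and use (\ref{Inner}) to get
\[
|V_p|\sum_{p<k<q,\ k\ {\rm quiet}}|V_k|\le C(|X||V_q|+\omega E_p).
\]
Since $|V_q|\le C|V_p|$, $E_p\approx|U_p||V_p|$, and
$|V_p|\le C\tau^4\le C\omega$, this gives (\ref{FluxSum}).
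\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
It remains to treat $\beta=\beta(\theta)$, and we may assume that
$\theta\ge\pi/4$ and $N_0>0$. Multiply $u$ by a constant so that
$N_0=\epsilon_0^{1/2}$. If $|U_n|<1$, then $N_n\le CN_0$ and there is nothing
to prove. Otherwise, let $k_0$ be the smallest index for which (\ref{Range})
holds. Then $k_0\ge1$, and $|U_{k_0}|\le2$ by (\ref{Local}). If there is no
quiet index, (\ref{Loud}) gives $|U_n|\le C$ and we are done. If there is one,
(\ref{Loud}) gives $|U_{p_0}|\le C$.

Let $(p,q)=(p_i,p_{i+1})$. By (\ref{Quiet}) and (\ref{Small}), the products
$U_q\cdot V_q$, $U_p\cdot V_q$, and $U_p\cdot V_p$ are positive. Lemma
\ref{PhiLemma} and (\ref{Laws}) give
\begin{align*}
\Phi(U_q,V_q)&\le\Phi(U_p+X',V_q)\le e^{C\omega}\Phi(U_p,V_q),\\
\Phi(U_p,V_q)&\le\Phi(U_p,V_p+Y')\le e^{C\omega}\Phi(U_p,V_p).
\end{align*}
In the last step of each line we integrate the gradient of $\log\Phi$ along a
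segment on which $U\cdot V$ and the length of the moving vector both increase.
Multiplying over all pairs, we find that
$\Phi(U_{p_\nu},V_{p_\nu})\le C\Phi(U_{p_0},V_{p_0})$. At a quiet index,
$\Phi(U_k,V_k)\approx|U_k|^{1-2\beta}E_k^\beta$. Since
$N_n\le C|U_{p_\nu}|$ by (\ref{Small}), we conclude that
$N_n^{1-2\beta}E_n^\beta\le CE_0^\beta$, which is (\ref{Tradeoff}).
\end{proof}

\begin{theorem}\label{LocalTheorem}
Let $x\in\bar\Omega\setminus D$, let $u$ be a solution in $\Omega_r(x)$, and
let $\beta$ be as in Proposition \ref{Key}. Then
\begin{equation}\label{Growth}
|u(x)|\le CN_0+CN_0^{1-2\beta}\Big(E_0\log^+\frac r{\delta(x)}\Big)^\beta.
\end{equation}
If $L$ has angle at most $\theta$ and $\theta<\pi/4$, then
\begin{equation}\label{WienerLocal}
|u(x)|\le CN_0\exp(-c\,\wiener(x,r)).
\end{equation}
\end{theorem}

\begin{proof}
Let $n$ be the first index with $r_n\le\delta(x)$. Then
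$n\le1+\log^+(r/\delta(x))$, and $|u(x)|\le CN_n$ by (\ref{Holder}). To prove
(\ref{Growth}) we may suppose that $N_n$ exceeds a large multiple of $N_0$. Let
$j$ be the last index below $n$ with $N_j\le N_n/2$. Since
$N_{j+1}\le N_j+CN_0$, we have $N_j\ge N_n/4$. Moreover,
\[
N_n/2\le|U_n-U_j|\le C\sum_{j\le k<n}e_k^{1/2}\le C(nE_j)^{1/2}.
\]
Hence
\[
N_n=N_n^{1-2\beta}N_n^{2\beta}\le CN_j^{1-2\beta}(nE_j)^\beta
\le CN_0^{1-2\beta}(nE_0)^\beta,
\]
and (\ref{Growth}) follows.

Now let $\theta<\pi/4$. Proposition \ref{Key}, applied with $r_j$ in place of
$r$, gives $N_k\le C_3N_j$ for $k\ge j$. We claim that there is a constant $S$
so that, for any $n$,
\begin{equation}\label{Halve}
\sum_{k<n}\kappa_k\ge S\qquad\mbox{implies}\qquad N_n\le N_0/2.
\end{equation}
Since $\kappa_k\le C$ and $\wiener(x,r)\le C+C\sum_k\kappa_k$ by
(\ref{CapComp}), repeated use of (\ref{Halve}) gives (\ref{WienerLocal}).

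Suppose that $N_n>N_0/2>0$, and normalize so that $N_0=4C_3$. Then
$2\le N_k\le C$ for $0\le k\le n$. We must show that
$\sum_{k<n}\kappa_k\le C$. By (\ref{CapDecay}), the indices with
$E_k>\epsilon_0$ contribute at most $C$. The others form a range
(\ref{Range}), on which $\kappa_k\le CE_k$. By (\ref{Loud}), the indices in
this range that are not quiet contribute at most $C$. At a quiet index we have
$\kappa_k\le C|V_k|\le Ce_k^{1/2}$. By (\ref{Small}) and (\ref{FluxSum}), it
now suffices to bound the sum of $|X|=|U_p-U_q|$ over the pairs
$(p,q)=(p_i,p_{i+1})$.

Using (\ref{Star}) with $\Psi=I-\cos\theta\,Q$, $Q$ orthogonal, and then
(\ref{Quiet}), we get
\[
U_q\cdot V_q\ge(\cos\theta-C\tau_q^2)|U_q||V_q|.
\]
If $\epsilon_0$ is small, the angle between $U_q$ and $V_q$ is therefore at
most $\pi/4$. By (\ref{Laws}), $X+X'$ lies within the angle
$\theta+\pi/4<\pi/2$ of $U_q$. With $c_0=\cos(\theta+\pi/4)$, it follows that
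$|U_p+X'|\ge|U_q|+c_0|X+X'|$, and so
\[
c_0|X|\le|U_p|-|U_q|+C\omega.
\]
The sum of the right side over all pairs is bounded. This proves (\ref{Halve}).
\end{proof}

\section{The Green function for an arbitrary Dirichlet set}\label{Green}

We will see that the weak solution $u$ of (\ref{MP}) with $f$ bounded and
$f_N=0$ is continuous on $\bar\Omega\setminus D$. A {\em Green function with
pole at} $x\in\bar\Omega\setminus D$ is a matrix-valued function
$G(x,\cdot)\in L^1(\Omega)$ so that $u(x)=\int_\Omega G(x,y)f(y)\,dy$ for all
such $f$. There is at most one.

\begin{theorem}\label{GreenTheorem}
Let $\Omega$ be a bounded Lipschitz domain in the plane, let
$D\subset\bar\Omega$ be any closed set of positive capacity, and let $L$
satisfy (\ref{Coerce}) and (\ref{Garding}). Then the Green function $G$ exists.
The function $G(x,\cdot)$ is continuous on $\bar\Omega\setminus(D\cup\{x\})$,
and its gradient is square integrable outside each neighborhood of $x$. The
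Green function $\tilde G$ for $L^*$ satisfies $G(x,y)=\tilde G(y,x)^T$. If
$f\in L^p(\Omega)$ and $f_N\in L^p(N)$ with $p>1$, the weak solution of
(\ref{MP}) is
\begin{equation}\label{Rep}
u(x)=\int_\Omega G(x,y)f(y)\,dy+\int_NG(x,y)f_N(y)\,d\sigma.
\end{equation}
The following estimates hold for distinct $x,y\in\bar\Omega\setminus D$.

a) We have (\ref{Main}) with some $\beta<1/2$ that depends only on $m$, $M$,
and $\Omega$.

b) If $L$ has angle at most $\theta$, we have (\ref{Main}) with
$\beta=\beta(\theta)$. In particular, (\ref{Log}) holds if $\theta\le\pi/4$.

c) If $L$ has angle at most $\theta$ and $\theta<\pi/4$, then
\[
|G(x,y)|\le C\ell(|x-y|)\exp\big(-c\,\wiener(x,|x-y|)-c\,\wiener(y,|x-y|)\big).
\]
In particular, $G(x,y)\to0$ as $y\to z$ whenever $z\in D$ and
$\wiener(z,d)=\infty$.
\end{theorem}

\begin{proof}
Fix $x\in\bar\Omega\setminus D$ and let $r_k=b^{-k}d$. Let $G_k^i$, the $i$th
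row of $G_k(x,\cdot)$, be the element of $W_D$ for which
\[
A(\phi,G_k^i)=\bar\phi^{\,i}_{x,r_{k+1}},\qquad\phi\in W_D.
\]
If $\Lambda\in W_D^*$ and $A(u,\cdot)=\Lambda$, then $\Lambda(G_k^i)=U_k^i$.
By (\ref{Local}), $|\Lambda(G_{k+1}^i-G_k^i)|\le C\|\Lambda\|$. Suppose that
$r_k\le s\le\delta(x)$ and that $\Lambda$ annihilates the functions vanishing
outside $B_s(x)$. Then (\ref{Local}) and (\ref{Holder}) give the better bound
\begin{equation}\label{Cauchy}
|\Lambda(G_{k+1}^i-G_k^i)|\le C(r_k/s)^\gamma\|\Lambda\|.
\end{equation}
Taking $\Lambda(\phi)=\int h\cdot\nabla\phi$, we see that $\nabla G_k$
converges in $L^2(\Omega\setminus B_s(x))$.

Next let $\Lambda$ be given by $f\in L^p(\Omega)$ and
$g\in L^p(\partial\Omega)$. For $r_k\le\delta(x)$, split the data into the
parts inside and outside $B_s(x)$, where $s=(r_k\delta(x))^{1/2}$. By the
Sobolev and trace embeddings and H\"older's inequality, the inner part has norm
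at most $Cs^{c(p)}(\|f\|_p+\|g\|_p)$ in $W_D^*$, with $c(p)>0$. The outer part
is covered by (\ref{Cauchy}). Thus $|U_{k+1}-U_k|$ is at most a constant times
a positive power of $r_k$ times $\|f\|_p+\|g\|_p$, locally uniformly for
$x\in\bar\Omega\setminus D$. It follows that $u$ is continuous off $D$ and that
$G_k(x,\cdot)$ converges in $L^q(\Omega)$ and $L^q(\partial\Omega)$ for every
$q<\infty$. We call the limit $G(x,\cdot)$. We obtain (\ref{Rep}) and, more
generally,
\begin{equation}\label{Dual}
u^i(x)=\Lambda(G^i(x,\cdot))\quad\mbox{if }
\Lambda(\phi)=\int_\Omega(f\cdot\phi+h\cdot\nabla\phi)\,dy,
\end{equation}
where $f,h\in L^2(\Omega)$ and $h$ vanishes near $x$.

After multiplication by a cutoff function that vanishes near $x$, each row of
$G(x,\cdot)$ lies in $W_D$ and is a solution for $L^*$ in $\Omega_r(y)$, for
any given $r<|x-y|$. By (\ref{Holder}), $G_k(x,\cdot)$ converges locally
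uniformly on $\bar\Omega\setminus(D\cup\{x\})$, and the limit is continuous
there. The number $A(\tilde G_k^j(y,\cdot),G_k^i(x,\cdot))$ is the mean of
$G_k^{ij}(x,\cdot)$ over $\Omega_{r_{k+1}}(y)$. It is also the mean of
$\tilde G_k^{ji}(y,\cdot)$ over $\Omega_{r_{k+1}}(x)$. Letting $k\to\infty$
gives the symmetry relation.

For the pointwise bounds, put $r=|x-y|/2$ and $R=R(x,r/b)+R(y,r/b)$. Suppose
that, for $z=x$ and $z=y$, we have a number $\Theta(z)$ so that every solution
for $L$ or $L^*$ in $\Omega_r(z)$ satisfies
\begin{equation}\label{Theta}
|u(z)|\le CR^{1/2}\Theta(z)\qquad\mbox{if }E_0\le1,\ |U_0|\le R^{1/2}.
\end{equation}
If $f$ and $h$ in (\ref{Dual}) vanish outside $\Omega_r(y)$, then $u$ is a
solution in $\Omega_r(x)$ and $\|\nabla u\|\le M\|\Lambda\|$. Therefore
$|\Lambda(G^i(x,\cdot))|\le t\|\Lambda\|$, where $t=CR^{1/2}\Theta(x)$. Taking
$f=0$ shows that $\|\nabla G^i(x,\cdot)\|_{L^2(\Omega_r(y))}\le t$. Taking for
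$\Lambda$ a component of the mean over $\Omega_{r/b}(y)$ shows that the mean of
$G^i(x,\cdot)$ over this set is at most $CR^{1/2}t$. We may now apply
(\ref{Theta}) at $y$ to a multiple of $G^i(x,\cdot)$, and we find that
\begin{equation}\label{Product}
|G(x,y)|\le CR\,\Theta(x)\Theta(y).
\end{equation}

By (\ref{Growth}), we may take $\Theta(z)=(1+R^{-1}\log^+(r/\delta(z)))^\beta$.
The right side of (\ref{Product}) is then an increasing function of $R$,
because $\beta<1/2$. Since $R\le C\ell(|x-y|)$ by (\ref{Res}), we obtain a) and
b). For c) we use (\ref{WienerLocal}) and take
$\Theta(z)=\exp(-c\,\wiener(z,r))$. The final assertion follows because
(\ref{CapComp}) gives $\kappa(z,s)\le C\kappa(y,2s)$ for $s\ge|y-z|$.
\end{proof}

\section{The Green function under the capacity density condition}\label{Fat}

In this section there is no angle condition. As in \cite{TKB}, the norm of $v$
in $BMO_D(\Omega)$ is the supremum of the means of $|v-c_{z,t}|$ over the sets
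$\Omega_t(z)$. Here $c_{z,t}=0$ if $\bar B_t(z)$ meets $D$, and
$c_{z,t}=\bar v_{z,t}$ otherwise.

\begin{theorem}\label{FatTheorem}
Let $\Omega$, $D$, and $L$ be as in Theorem \ref{GreenTheorem}. Then $D$
satisfies the capacity density condition (\ref{CDC}) if and only if there are
$C$ and $\gamma>0$ so that
\begin{equation}\label{Boundary}
|G(x,y)|\le C\left(\frac{\min(\delta(x),\delta(y))}{|x-y|}\right)^\gamma
\quad\mbox{if }\min(\delta(x),\delta(y))<\tfrac12|x-y|.
\end{equation}
In this case $G(x,\cdot)$ is bounded in $BMO_D(\Omega)$, uniformly in $x$, and
for $x,y,z\in\bar\Omega\setminus D$ we have
\begin{align}
|G(x,y)|&\le C\Big(1+\log^+\frac{\delta(x)}{|x-y|}\Big),\label{FatLog}\\
|G(x,y)-G(x,z)|&\le C\frac{|y-z|^\gamma}{|x-y|^\gamma}\qquad
\mbox{if }|y-z|<\tfrac12|x-y|.\label{FatHolder}
\end{align}
\end{theorem}

\begin{proof}
Assume (\ref{CDC}). By (\ref{CapComp}), $\kappa(x,r)\ge c$ for
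$2\delta(x)\le r\le d$. Then (\ref{CP}) and (\ref{Res}) give
\begin{equation}\label{FatRes}
R(x,r)\le C(1+\log^+(\delta(x)/r)).
\end{equation}
Let $u$ be a solution in $\Omega_r(x)$. For all but two values of $k$, either
$r_{k+1}\ge2\delta(x)$ or $r_k\le\delta(x)$. By (\ref{CapDecay}) and
(\ref{FreeDecay}), the estimate (\ref{Holder}) now holds with no restriction on
$r$. When $r_{k+1}\ge2\delta(x)$ we also have $|U_k|\le CE_k^{1/2}$. Using the
last such $k$, or $k=0$ if there is none, we find that
$|u(x)|\le CN_0\min(1,\delta(x)/r)^\gamma$. So we may take
$\Theta(z)=\min(1,\delta(z)/r)^\gamma$ in (\ref{Product}). As
$R\le CR(x,r/b)$ by (\ref{Means}), this and (\ref{FatRes}) prove
(\ref{Boundary}) and (\ref{FatLog}).

Next we show that
\begin{equation}\label{Annulus}
\int_{\Omega_{2s}(x)\setminus B_s(x)}|\nabla_yG(x,y)|^2\,dy\le C,\qquad0<s\le d.
\end{equation}
Let $h$ vanish outside this set, with $\|h\|\le1$, and let
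$A(u,\phi)=\int h\cdot\nabla\phi$ for $\phi\in W_D$. By (\ref{Dual}) we must
bound $|u(x)|$. We have $\|\nabla u\|\le M$, and
$|u(x)-\bar u_{x,s/b}|\le C$ by (\ref{Holder}). If $\delta(x)\le2b^2s$, then
(\ref{FatRes}) finishes the argument.

Otherwise we use the notation of section \ref{Estimates} with $r=\delta(x)$.
For each $k$ with $r_{k+2}\ge2s$, the function $v=u-\eta_k(u-U_k)$ lies in
$W_D$ and is constant on $\Omega_{2s}(x)$. Hence $A(u,v)=0$. The product of
$\nabla v$ and $\nabla(v-u)$ vanishes outside $S_k$, so (\ref{Coerce}) and
(\ref{Local}) give
\[
\|\nabla v\|^2\le MA(v-u,v)\le Ce_k.
\]
Since $v=u$ outside $B_{r_{k+1}}(x)$, it follows that
$\sum_{j\le k}e_j\le Ce_k$. These partial sums therefore grow geometrically,
and the sum of $e_k^{1/2}$ over all such $k$ is at most $CE_0^{1/2}\le C$. Thus
$|\bar u_{x,s/b}|\le|U_0|+C$, and $|U_0|\le C$ by (\ref{FatRes}). This proves
(\ref{Annulus}).

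Summing over dyadic annuli about $x$, we see that
$G(x,\cdot)\in W^{1,1}(\Omega)$ and that, for every disk,
\begin{equation}\label{Morrey}
\|\nabla_yG(x,\cdot)\|_{L^1(\Omega_t(z))}\le Ct.
\end{equation}
By (\ref{SP}), the mean oscillation of $G(x,\cdot)$ is bounded. If
$\bar B_t(z)$ meets $D$ and $y\in B_t(z)$, then $\delta(x)\le|x-y|+2t$, and
(\ref{FatLog}) shows that the mean of $|G(x,\cdot)|$ over $\Omega_t(z)$ is
bounded. This gives the estimate in $BMO_D(\Omega)$.

For (\ref{FatHolder}), put $s=|y-z|$ and $r=|x-y|/4$. By (\ref{Annulus}), the
energy of $G(x,\cdot)$ in $\Omega_r(y)$ and in $\Omega_r(z)$ is bounded. Let
$k$ be the first index with $r_k=b^{-k}r\le s$. By (\ref{Holder}), the values
$G(x,y)$ and $G(x,z)$ differ from the means over $\Omega_{r_{k+1}}(y)$ and
$\Omega_{r_{k+1}}(z)$ by at most $C(s/r)^\gamma$. By (\ref{Means}), the two
means differ by at most $Cs^{-1}\|\nabla G(x,\cdot)\|_{L^1(\Omega_{2bs}(y))}$.
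This is at most $C(s/r)^\gamma$, by (\ref{Holder}) if $2bs\le r$ and by
(\ref{Morrey}) otherwise.

Conversely, assume (\ref{Boundary}). Let $z\in D$, let $\epsilon>0$ be small,
and let $r\le\epsilon d/4$. Choose $z'\in\bar\Omega$ with $|z-z'|=r/\epsilon$.
Let $v$ be a smooth function, compactly supported in $B_r(z)$, that equals a
fixed unit vector on $B_{r/2}(z)$ and satisfies $|v|+r|\nabla v|\le C$. Let
$u\in W_D$ satisfy $A(u,\phi)=A(v,\phi)$ for $\phi\in W_D$.

Suppose that $x\notin D$ lies in $\Omega_{\epsilon r}(z)$ or in
$\Omega_{r/(2\epsilon)}(z')$. By (\ref{Boundary}),
$|G(x,y)|\le C\epsilon^\gamma$ for almost every $y$ with $r/4<|y-z|<2r$. The
usual Caccioppoli inequality, which follows from (\ref{Coerce}), bounds the
$L^2$ norm of $\nabla G(x,\cdot)$ on the support of $\nabla v$ by
$C\epsilon^\gamma$. Hence $|u(x)|\le C\epsilon^\gamma$ by (\ref{Dual}). Also
$u=0$ almost everywhere on $D$. We fix $\epsilon$ so small that the means of
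$u-v$ over $\Omega_{\epsilon r}(z)$ and $\Omega_{r/(2\epsilon)}(z')$ differ by
at least $1/2$. Then (\ref{Means}) gives $\|\nabla(u-v)\|\ge c$.

On the other hand, let $\varphi$ be admissible in the definition of
$\kappa(z,r)$. Then $w=u-(1-\varphi)v$ lies in $W_D$ and
$A(w,w)=A(\varphi v,w)$. Therefore
\[
\|\nabla(u-v)\|\le C\|\nabla(\varphi v)\|\le C\|\nabla\varphi\|_{L^2(\reals^2)}.
\]
Thus $\kappa(z,r)\ge c$ for $r\le\epsilon d/4$, and (\ref{CapComp}) extends
this to $r\le d$.
\end{proof}

\section{Examples}\label{Examples}

We show that the exponent and both thresholds in Theorem \ref{GreenTheorem} are
sharp. We identify both the plane and the target $\reals^2$ with $\complexes$.

\begin{theorem}\label{ExampleTheorem}
Let $\pi/4\le\theta<\pi/2$, let $\beta=\beta(\theta)$, and let $\Omega$ be the
upper half of the unit disk. There is a closed set $D\subset\partial\Omega$,
consisting of the origin and a sequence of intervals, with
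$\wiener(0,d)=\infty$. There is also a system with $m=2$ whose coefficient $a$
is symmetric, with eigenvalues between $\sec\theta-\tan\theta$ and
$\sec\theta+\tan\theta$, and which therefore has angle at most $\theta$. Its
Green function satisfies
\[
\limsup_{j\to\infty}\frac{|G(x_j,y)|}{\ell(\delta(x_j))^\beta}>0
\]
for some $y\in\Omega$ and some sequence $x_j\to0$ in $\Omega$.
\end{theorem}

Thus (\ref{Log}) fails when $\theta>\pi/4$, and the last assertion of Theorem
\ref{GreenTheorem} fails when $\theta=\pi/4$. Since $L=L^*$, neither of the two
exponents in (\ref{Main}) can be lowered.

\begin{proof}
{\em The sequences.} We first choose complex numbers $u_j$ and $v_j$, for
$j\ge j_0$, which will be the value of a solution and its flux near
$|z|=e^{-j^3}$. Write
\[
p_j=v_j-v_{j+1},\qquad\sigma_j=\frac{3j^2v_{j+1}}{u_j-u_{j+1}}.
\]
We will arrange that, for some positive numbers $\nu_j\to0$,
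\begin{equation}\label{Slack}
|\sigma_j|=1+O(\nu_j),\qquad|\arg\sigma_j|\le\theta-c\nu_j,\qquad
|\arg(p_j/u_j)|\le\theta-c\nu_j,
\end{equation}
with $j\nu_j$ as large as we please.

If $\theta>\pi/4$, put $\psi=\theta-\pi/4$ and $\alpha=ie^{i\psi}\sin\psi$, so
that ${\rm Re}\,\alpha=-\beta$ and $1+\alpha=e^{i\psi}\cos\psi$. For a large
constant $K$, let
\[
\nu_j=K/j,\qquad u_j=j^{-3\alpha}e^{3K/j},\qquad
v_j=e^{i\pi/4}(\sin\psi)\,j^{-3}u_j.
\]
We take $j_0$ large, depending on $K$. Then, with constants independent of $K$,
\[
\sigma_j=\frac{e^{i\pi/4}\sin\psi}{\alpha+\nu_j+O(1/j)},\qquad
\frac{p_j}{u_j}=3j^{-4}e^{i\pi/4}(\sin\psi)\big(1+\alpha+\nu_j+O(1/j)\big).
\]
We have $\arg\alpha=\theta+\pi/4$ and $\arg(1+\alpha)=\theta-\pi/4$. Adding
$\nu_j$ lowers each of these arguments by an amount comparable to $\nu_j$. So
(\ref{Slack}) holds when $K$ is large.

If $\theta=\pi/4$, let $\nu_j=1/\log j$, $u_{j_0}=1$, and
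\[
u_{j+1}=u_j\Big(1-\frac3j(i\nu_j+3\nu_j^2)\Big),\qquad
v_j=\nu_je^{i(\pi/4-2\nu_j)}j^{-3}u_j.
\]
Since $\sum\nu_j^2/j<\infty$, we have $|u_j|\approx1$. A computation gives
\[
\sigma_j=\frac{e^{i(\pi/4-2\nu_j)}}{i+3\nu_j}\big(1+O(1/j)\big),\qquad
\frac{p_j}{v_j}=\frac3j\Big(1+\frac{\nu_j}3+i\nu_j+O(\nu_j^2)\Big).
\]
Thus $\arg\sigma_j=-\pi/4+\nu_j+O(\nu_j^2)$ and
$\arg(p_j/u_j)=\pi/4-\nu_j+O(\nu_j^2)$, and (\ref{Slack}) holds again.

In both cases,
\begin{equation}\label{Sizes}
\begin{gathered}
|u_j|\approx j^{3\beta},\qquad|v_j|\le Cj^{-3}|u_j|,\qquad|p_j|\ge j^{-5},\\
|v_{j+1}|\approx|v_j|\approx j|p_j|\approx\sum_{k\ge j}|p_k|,
\end{gathered}
\end{equation}
and the numbers $T_j=|u_j/p_j|$ satisfy $cj^4\le T_j\le Cj^4\log j$.

{\em The set and the flux.} Let $z_j=e^{-j^3}$ and $\rho_j=z_je^{-j-T_j}$. Put
$D_j=[z_j-\rho_j,z_j+\rho_j]$ and $D=\{0\}\cup\bigcup_{j\ge j_0}D_j$. The
classical form of Wiener's test \cite[Theorem 5.4.1]{Ra} says that $D$ is
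non-thin at $0$ if and only if $\sum_nn/\log(2/c_n)=\infty$, where $c_n$ is the
logarithmic capacity of $D\cap\{e^{-n}<|z|\le e^{1-n}\}$. The terms with
$n=j^3$ are at least $cj^3/T_j\ge c/(j\log j)$, so the series diverges. By the
integral form of the same test \cite{HKM}, $\wiener(0,d)=\infty$.

Let $g_j$ be the Green function of $\complexes\setminus D_j$ with pole at
infinity, normalized to grow like $\log|z|$. It vanishes on $D_j$, it is even
in ${\rm Im}\,z$, and $|\nabla g_j|=|(z-z_j)^2-\rho_j^2|^{-1/2}$. The set
$O_j=\{g_j\le T_j\}$ is an ellipse centered at $z_j$ whose semi-axes are
comparable to $z_je^{-j}$. Define
\[
F=\sum_{j\ge j_0}p_j\nabla g_j.
\]
This field has divergence zero off $D$, and its normal component vanishes on
$\reals\setminus D$.

We have $|\nabla g_k-\nabla\log|z||\le Cz_k/|z|^2$ for $|z|\ge2z_k$, and
$|\nabla g_k|\le C/z_k$ for $|z|\le z_k/2$. Since $v_j=\sum_{k\ge j}p_k$, it
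follows that
\begin{align}
\big|F-v_j\nabla\log|z|\big|&\le Ce^{-j}/|z|
&&\mbox{if }z_je^{j-1}\le|z|\le z_{j-1}e^{2-j},\label{ArmEst}\\
|F-p_j\nabla g_j|&\le C/z_j\le Ce^{-j}|\nabla g_j|
&&\mbox{if }0<g_j\le T_j+1.\label{SideEst}
\end{align}
By (\ref{Sizes}), these errors are at most $Cj^5e^{-j}|F|$. On the region
\[
J_j=\{z_je^{-j}<|z|<z_je^j\}\setminus O_j
\]
we have $|F|\le C|v_j|(|z|^{-1}+|z-z_j|^{-1})$. Hence the function
$h_j=\sum_kp_k(g_k-g_k(-z_j))$, whose gradient is $F$, satisfies
$|h_j|\le Cj|v_j|$ on $J_j$.

{\em The solution.} The region $J_j$ has three boundary curves. Next to each
there is a collar of width one in the variable $\log|z|$ or $g_j$. By
(\ref{ArmEst}) and (\ref{SideEst}), on these collars $h_j$ equals a constant
plus $v_j\log|z|$, $v_{j+1}\log|z|$, or $p_jg_j$, up to a remainder. The
remainder is $O(e^{-j})$, and its gradient is at most $Ce^{-j}|\nabla\log|z||$
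or $Ce^{-j}|\nabla g_j|$. Cutting off the remainders across the collars, we
obtain a function $\tilde h_j=O(j|v_j|)$ that is constant on each boundary
curve and satisfies $|\nabla\tilde h_j-F|\le|F|/j$. For $j=j_0$ we omit the
outer collar and extend $J_{j_0}$ to infinity.

We define a continuous function $u$ on $\complexes\setminus\{0\}$. On $J_j$,
let $u=u_j+\tilde h_j$. On $O_j$, let $u$ be a multiple of $g_j$. On the
annulus between $J_j$ and $J_{j+1}$, let $u$ be an affine function of
$\log|z|$. This annulus has logarithmic width $3j^2+j$, so on it
\[
\nabla u=\frac{u_j-u_{j+1}+O(j|v_j|)}{3j^2+j}\,\nabla\log|z|
=\frac{v_{j+1}}{\sigma_j}\big(1+O(1/j)\big)\nabla\log|z|.
\]
On $O_j$ we have $\nabla u=T_j^{-1}u_j(1+O(j^{-2}))\nabla g_j$. In each of the
three kinds of region, therefore,
\[
F=\sigma\nabla u+O(|\nabla u|/j),
\]
where $\sigma=1$ on $J_j$, $\sigma=T_jp_j/u_j$ on $O_j$, and $\sigma=\sigma_j$
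on the annulus. By (\ref{Slack}),
\[
2\sec\theta\,{\rm Re}\,\sigma-1-|\sigma|^2
=2|\sigma|\big(\sec\theta\cos\arg\sigma-1\big)-(1-|\sigma|)^2\ge c\nu_j
\]
in each case. Since $j\nu_j$ is large, we conclude that
$|F|^2+|\nabla u|^2\le2\sec\theta\,F\cdot\nabla u$ almost everywhere. This is
the same as
\begin{equation}\label{Fit}
|F-\sec\theta\,\nabla u|\le\tan\theta\,|\nabla u|.
\end{equation}

Where $F=\nabla u$, let $a=I$. Elsewhere let $a=\sec\theta\,I+S$, where $S$ is
a non-negative multiple of a reflection of $\reals^4$, or of the identity,
chosen measurably so that $S\nabla u=F-\sec\theta\,\nabla u$. By (\ref{Fit}),
the norm of $S$ is at most $\tan\theta$. Thus $a$ is symmetric, its eigenvalues
lie in the required interval, and $a\nabla u=F$.

The energy of $u$ in the three regions with index $j$, within the unit disk, is
at most $C(j^2|v_j|^2+T_j|p_j|^2)\le Cj^{6\beta-4}$. This is summable since
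$\beta<1/2$. Let $\zeta$ be a radial cutoff function that is one for
$|z|\le1/2$ and zero for $|z|\ge3/4$. Then $\zeta u$ has finite energy, is
continuous except at $0$, and vanishes on each $D_j$. Truncation, followed by a
logarithmic cutoff at the origin, shows that $\zeta u\in W_D$. Since $a=I$ for
$|z|\ge1/4$, the function $\zeta u$ is the weak solution of (\ref{MP}) with
$f_N=0$ and a bounded $f$ supported in $\{1/2\le|z|\le3/4\}$.

At the points $x_j=iz_j$ we have $\delta(x_j)=z_j$ and
\[
|u(x_j)|\approx|u_j|\approx j^{3\beta}\approx\ell(\delta(x_j))^\beta.
\]
By Theorem \ref{GreenTheorem}, the functions
$G(x_j,\cdot)/\ell(\delta(x_j))^\beta$ are uniformly bounded on the support of
$f$. If they tended to zero at every point, then (\ref{Rep}) and the dominated
convergence theorem would contradict the last display.
\end{proof}

\begin{remark}
The construction was carried out in the whole plane, so $\zeta u$ also solves a
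Dirichlet problem in the domain $B_1(0)\setminus D$. We may also take for $S$
the complex linear map of rank at most one that sends $\nabla u$ to
$F-\sec\theta\,\nabla u$ and vanishes on the orthogonal complement of
$\nabla u$. Then $L$ is a single equation with complex coefficients and angle
at most $\theta$. For $\theta>\pi/4$, the inverse $L^{-1}$ does not preserve
$L^\infty$. A Gaussian upper bound for the kernel of $e^{-tL}$, $0<t\le1$,
together with the exponential decay of the semigroup in $L^2$, would make
$L^{-1}=\int_0^\infty e^{-tL}\,dt$ bounded on $L^\infty$. Hence the planar
Gaussian bounds of \cite{BCE} do not extend to arbitrary bounded open sets.
\end{remark}

\end{document}
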